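\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\Large Maxima of periodograms under summable dependence\\ and a sharp tail condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The largest standardized periodogram ordinate of a stationary function of i.i.d.\ variables is shown to have a Gumbel limit when the physical dependence coefficients are summable, with no rate of decay. The accompanying tail condition is proved to be necessary in the i.i.d.\ case. The proof rests on a sparse approximation and the Hoeffding decomposition.

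\medskip
\noindent{\bf Keywords:} periodogram, physical dependence, Gumbel law, Poisson convergence, Hoeffding decomposition.

\medskip
\noindent{\bf AMS subject classification:} 62M15; 60F05; 60G70

\section{Introduction}

Consider a real stationary sequence of the form
\begin{equation}\label{model}
X_k=g\big((\varepsilon_{k-i})_{i\in\Z}\big),\qquad \ep X_0=0,\quad \ep X_0^2<\infty,
\end{equation}
where the $\varepsilon_t$, $t\in\Z$, are i.i.d.\ random elements. Two-sided linear processes, their transforms and the usual causal nonlinear time series are all of this form. We study the largest values of the periodogram at the Fourier frequencies,
\[
I_n(\omega_j)=\frac1n\Big|\sum_{k=1}^nX_ke^{\ii k\omega_j}\Big|^2,\qquad
\omega_j=\frac{2\pi j}{n},\quad 1\le j\le q=\Big\lfloor\frac{n-1}2\Big\rfloor .
\]
Tests for hidden periodicities have been based on these values since Fisher \cite{fisher}.

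Let $f$ be the spectral density. For Gaussian white noise the ordinates are independent and exponential, so that
\begin{equation}\label{classical}
\max_{j\le q}\frac{I_n(\omega_j)}{2\pi f(\omega_j)}-\log q\Rightarrow G,\qquad
\pr(G\le x)=\Lambda(x)=\exp(-e^{-x}).
\end{equation}
Davis and Mikosch \cite{davis} proved (\ref{classical}) for linear processes $\sum_ia_i\varepsilon_{k-i}$ with $f>0$, $\sum|i|^{1/2}|a_i|<\infty$ and a finite moment of order $s>2$. They also obtained a Poisson limit for the upper ordinates of i.i.d.\ data. The closest work to ours is that of Lin and Liu \cite{lin}. They proved (\ref{classical}), for $f>0$, in three situations:
\begin{itemize}
\item[(A)] linear processes with $\sum_{|i|\ge n}|a_i|=o(1/\log n)$ and
\begin{equation}\label{tail}
\ep\,\varepsilon_0^2\,1\{|\varepsilon_0|>x\}=o(1/\log x),\qquad x\to\infty;
\end{equation}
\item[(B)] Lipschitz functions of such processes, with $o(1/\log^2x)$ in (\ref{tail});
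\item[(C)] causal processes whose physical dependence coefficients in $L^s$, for some $s>2$, have tail sums $o(1/\log n)$.
\end{itemize}
Later papers treat moderate deviations for i.i.d.\ data (Liu and Shao \cite{liushao}), the joint law with the smallest ordinate (Barrera and Manrique-Mir\'on \cite{barrera}), functional data (Cerovecki, Characiejus and H\"ormann \cite{cch}) and nonstationary noise (Wu and Zhou \cite{wuzhou}). General Gaussian approximations for maxima of dependent sums, such as that of Zhang and Wu \cite{zhangwu}, ask for more than two moments and polynomial decay of dependence. To our knowledge the hypotheses in (A)--(C) have not been weakened, and it has not been decided whether (\ref{tail}) is needed.

We show that the rate of dependence can be removed in all three situations, and that the stronger tail condition in (B) can be replaced by (\ref{tail}). The ordinates should then be divided by their expectations. If they are divided by $2\pi f$, the Gumbel limit persists with an explicit centering. Whether that centering can be taken to be $\log q$ depends only on the autocovariances, and we give the exact criterion. We also prove that (\ref{tail}) is necessary for i.i.d.\ data. In particular, finite variance does not suffice for (\ref{classical}).

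As in \cite{lin}, we approximate $X_k$ by a conditional expectation. There the distant innovations are discarded, and the rate makes the error negligible at all frequencies simultaneously. We discard instead the innovations of small influence, wherever they lie. The error is then polynomially small in mean square, but it need not be negligible at every frequency. The main step, Lemma \ref{remainder}, shows that it cannot be concentrated on the random frequencies at which the periodogram is large.

Several of the tools are borrowed. Cutting an orthogonal expansion at a degree of order $\log n$, and controlling the low degrees by adding noise, is an idea of Kahn, Kalai and Linial \cite{kkl} and Talagrand \cite{talagrand}; Chatterjee \cite{chatbook} relates it to the instability of maximizers. Lemma \ref{stein} uses the Slepian--Stein interpolation (R\"ollin \cite{rollin}; Chernozhukov, Chetverikov and Kato \cite{cck}) and a resampling identity in the spirit of Chatterjee \cite{chat}. Lemma \ref{berman} is a smooth form of Berman's comparison \cite{berman}.

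Section 2 states the results, and Section 3 collects inequalities for Fourier transforms. Sections 4, 5 and 6 contain the proofs of the three theorems. We write $\ell=\log n$, $\|\cdot\|$ for the $L^2$ norm, and $|z|_\infty=\max_j|z_j|$ for $z\in\C^q$, a space which we identify with $\R^{2q}$. Constants $c,C>0$ may depend on the process and on a fixed test function, but not on $n$, on indices, or on interpolation parameters. Inequalities are meant for large $n$.

\section{Main results}

Let $(\varepsilon_t^*)$ be an independent copy of $(\varepsilon_t)$. If $V$ is a function of the innovations, $V^{(t)}$ denotes its value when $\varepsilon_t$ is replaced by $\varepsilon_t^*$, and $\delta_tV=V-V^{(t)}$. For $0<p\le1$ put
\[
\|V\|_{[p]}=\sup\big\{(\ep\,\xi V^2)^{1/2}:\ \xi\text{ a random variable},\ 0\le\xi\le1,\ \ep\xi\le p\big\}.
\]
This is the $L^2$ size of $V$ on the worst event of probability $p$. It is a norm and depends only on the law of $V$. By Jensen's inequality it does not increase under conditional expectation. Define
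\[
\theta_i(p)=\|\delta_0X_i\|_{[p]},\qquad \Theta(p)=\sum_{i\in\Z}\theta_i(p),\qquad
\theta_i=\theta_i(1),\qquad\Theta=\Theta(1).
\]
The $\theta_i=\|\delta_0X_i\|$ are the physical dependence coefficients of Wu \cite{wu}. Our assumption is
\begin{equation}\label{main}
\Theta(p)=o\big((\log(1/p))^{-1/2}\big),\qquad p\downarrow0 .
\end{equation}
The choice $\xi\equiv p$ shows that $\Theta\le p^{-1/2}\Theta(p)$, so (\ref{main}) implies $\Theta<\infty$. The autocovariances $r(k)=\ep X_0X_k$ are then absolutely summable; see (\ref{rbar}). Hence $f(\omega)=(2\pi)^{-1}\sum_kr(k)e^{\ii k\omega}$ is continuous. We also assume
\begin{equation}\label{pos}
\min_\omega f(\omega)>0 ,
\end{equation}
and we write
\[
v_{n,j}=\ep I_n(\omega_j)=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)r(k)e^{\ii k\omega_j}.
\]

\begin{theorem}\label{T1}
Assume (\ref{model}), (\ref{main}) and (\ref{pos}). Then
\begin{equation}\label{gumbel}
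\max_{j\le q}\frac{I_n(\omega_j)}{\ep I_n(\omega_j)}-\log q\Rightarrow G .
\end{equation}
More generally, let the constants $\tau_{n,j}$ satisfy
\begin{equation}\label{tau}
\max_{j\le q}\Big|\frac{\tau_{n,j}}{\log n}-1\Big|\to0,\qquad\sum_{j\le q}e^{-\tau_{n,j}}\to1 .
\end{equation}
Then the point process $N_n$ with points $I_n(\omega_j)/v_{n,j}-\tau_{n,j}$, $j\le q$, converges in distribution on $(-\infty,\infty]$ to a Poisson process with intensity $e^{-x}dx$.
\end{theorem}

\begin{remark}\label{cases}
Condition (\ref{main}) involves no rate in the lag $i$. It holds in each of the following cases.

(a) $\sum_i(\ep|\delta_0X_i|^s)^{1/s}<\infty$ for some $s>2$. Indeed, H\"older's inequality gives $\Theta(p)\le Cp^{1/2-1/s}$. This is (C) without the rate and without causality.

(b) The innovations are real and satisfy (\ref{tail}), and $|\delta_0X_i|\le|a_i||\varepsilon_0-\varepsilon_0^*|$ with $\sum|a_i|<\infty$. Indeed, $\Theta(p)\le2\|\varepsilon_0\|_{[p]}\sum|a_i|$ and
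\[
\|\varepsilon_0\|_{[p]}^2\le p^{1/2}+\ep\,\varepsilon_0^2\,1\{|\varepsilon_0|>p^{-1/4}\}.
\]
This covers (A) and (B) without the rate, under (\ref{tail}) in both cases.
\end{remark}

We turn to the normalization used in (\ref{classical}). Put $\kappa_{n,j}=2\pi f(\omega_j)/v_{n,j}$, and let $b_n$ be the solution of $\sum_{j\le q}\exp(-b_n\kappa_{n,j})=1$.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1},
\[
\max_{j\le q}\frac{I_n(\omega_j)}{2\pi f(\omega_j)}-b_n\Rightarrow G ,
\]
and (\ref{classical}) holds if and only if
\begin{equation}\label{crit}
\sum_{j\le q}q^{-\kappa_{n,j}}\to1 .
\end{equation}
Each of the following conditions implies (\ref{crit}):

(i) $\sum_{|k|\ge n}|r(k)|=o(1/\log n)$;

(ii) $|r(k)|\le\varrho(|k|)$ for a nonincreasing summable sequence $\varrho$.
\end{theorem}

\begin{remark}
By (\ref{rbar}), each of (A)--(C) implies (i). Theorem \ref{T2} therefore contains Theorems 2.1 and 2.2 of \cite{lin}. Also by (\ref{rbar}), (ii) holds whenever $\theta_i$ is dominated by a summable nonincreasing function of $|i|$. For example, (\ref{classical}) holds in case (b) of Remark \ref{cases} if $f>0$ and $|a_i|\le C/(|i|\log^{1+\gamma}|i|)$ for $|i|\ge2$, for any $\gamma>0$. The results of \cite{lin} need $\gamma>1$.
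\end{remark}

\begin{remark}
The criterion (\ref{crit}) can fail, and $o$ cannot be replaced by $O$ in (i). Let $m_l=2^{l!}$ and
\[
2\pi f(\omega)=1+2\sum_{l\ge3}\frac{\cos(m_l\omega)}{\log m_l}.
\]
Since $2\sum_{l\ge3}1/\log m_l<1$, we have $0<2\pi f<2$, and the binomial series shows that $\sqrt{2\pi f}$ has absolutely summable Fourier coefficients. The Gaussian linear process with these coefficients satisfies (\ref{main}), and $\sum_{|k|\ge n}|r(k)|=O(1/\log n)$. Along $n=m_l$ we have $2\pi f(\omega_j)-v_{n,j}=(2+o(1))/\log n$ uniformly in $j$. The sum in (\ref{crit}) is then at most $e^{-1}+o(1)$. So (\ref{gumbel}) holds for this process, while (\ref{classical}) does not.
\end{remark}

The last theorem shows that the order in (\ref{main}) cannot be improved.

\begin{theorem}\label{T3}
Let $X_k=\varepsilon_k$ be i.i.d.\ with mean zero and variance one. Then $\max_{j\le q}I_n(\omega_j)-\log q\Rightarrow G$ if and only if (\ref{tail}) holds.
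\end{theorem}

\begin{remark}
For i.i.d.\ data, (\ref{main}) is thus necessary and sufficient. A standardized law with $\pr(|X_0|>x)\sim c/(x\log x)^2$ has finite variance and violates (\ref{classical}). Remark \ref{linear} extends the necessity of (\ref{tail}) to the linear processes in (A). We do not claim that (\ref{main}) is necessary for every process (\ref{model}).
\end{remark}

\section{Inequalities and approximations for Fourier transforms}

This section uses only (\ref{model}), (\ref{pos}) and $\Theta<\infty$. The numbers $v_j=v_{n,j}$ are Fej\'er means of $2\pi f$, so $c\le v_j\le C$. For a real array $V=(V_k)_{k\le n}$ put
\[
\wh V=\sum_{k=1}^nV_ke_k,\qquad e_k=\big((nv_j)^{-1/2}e^{\ii k\omega_j}\big)_{j\le q}\in\C^q .
\]
Thus $|\wh X_j|^2=I_n(\omega_j)/v_j$ and $|e_k|_\infty\le Cn^{-1/2}$. With $\langle\cdot,\cdot\rangle$ the inner product of $\R^{2q}$, Parseval's identity gives
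\begin{equation}\label{parseval}
\sum_j|\wh V_j|^2\le C\sum_kV_k^2,\qquad\sum_k\langle w,e_k\rangle^2\le C\sum_j|w_j|^2\quad(w\in\C^q).
\end{equation}

We use two expansions of a square integrable function $V$ of the innovations. First, let $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$ and
\[
P_tV=\ep[V|\mathcal F_t]-\ep[V|\mathcal F_{t-1}]=\ep[\delta_tV|\mathcal F_t].
\]
Then $V-\ep V=\sum_tP_tV$ is an orthogonal sum. Since $\|\delta_tX_k\|=\theta_{k-t}$,
\begin{equation}\label{rbar}
|r(k)|\le\bar r(k):=\sum_i\theta_i\theta_{i+k},\qquad\sum_k\bar r(k)=\Theta^2 .
\end{equation}
The second is the Hoeffding decomposition $V=\sum_SV_S$, an orthogonal sum over the finite sets $S\subset\Z$. We need the following standard facts. They are in \cite{efron} and \cite[Chapter 8]{odonnell} for finitely many variables, and extend by martingale convergence. We have
\begin{equation}\label{hoef}
\ep[V|\varepsilon_t,t\in T]=\sum_{S\subset T}V_S,\qquad\|\delta_tV\|^2=2\sum_{S\ni t}\|V_S\|^2 .
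\end{equation}
In particular,
\begin{equation}\label{ES}
\big\|V-\ep[V|\varepsilon_t,t\in T]\big\|^2\le\sum_{t\notin T}\|\delta_tV\|^2 .
\end{equation}
Next, keep each $\varepsilon_t$ with probability $\rho=1/100$ and resample it otherwise, independently over $t$. If a prime denotes evaluation at the new sequence, then
\begin{equation}\label{noise}
\ep\,VW'=\sum_S\rho^{|S|}\,\ep V_SW_S .
\end{equation}

For an array of centered square integrable functions of the innovations, set
\[
\Delta_n(V)=\sum_{i\in\Z}\Big(\frac1n\sum_{k=1}^n\|\delta_{k-i}V_k\|^2\Big)^{1/2}.
\]

\begin{lemma}\label{maximal}
We have $\max_j\|\wh V_j\|\le C\Delta_n(V)$ and $\ep|\wh V|_\infty\le C\sqrt\ell\,\Delta_n(V)$.
\end{lemma}

\begin{proof}
Martingale differences $d_k\in\C^q$ satisfy the Nemirovski type inequality (cf.\ \cite{dumbgen})
\begin{equation}\label{nem}
\ep\Big|\sum_kd_k\Big|_\infty\le C\Big(\ell\sum_k\ep|d_k|_\infty^2\Big)^{1/2}.
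\end{equation}
To see this, let $F(x)=\beta^{-1}\log\sum_{a\le2q}(e^{\beta x_a}+e^{-\beta x_a})$ on $\R^{2q}$. Then $F(x)\ge\max_a|x_a|$ and $D^2F[y,y]\le\beta|y|_\infty^2$. Taylor's formula gives
\[
\ep F\Big(\sum_kd_k\Big)\le\beta^{-1}\log(4q)+\beta\sum_k\ep|d_k|_\infty^2,
\]
and we optimize over $\beta>0$.

Now write $\wh V=\sum_i\sum_k(P_{k-i}V_k)e_k$. For fixed $i$, the inner terms are martingale differences, and $\|P_{k-i}V_k\|\le\|\delta_{k-i}V_k\|$. Apply orthogonality for the first claim and (\ref{nem}) for the second, and sum over $i$.
\end{proof}

We use two approximations of $X_k$. The first keeps only the influential lags:
\[
A=\{i:\theta_i>n^{-1/8}\},\qquad L_k=\ep[X_k|\varepsilon_{k-i},\,i\in A],\qquad R_k=X_k-L_k .
\]
The second is cruder and serves only to locate the large ordinates. Partition $\Z$ into consecutive blocks of length $m=\lfloor n^{1/8}\rfloor$, and let $J(k)$ be the block containing $k$. Put $\widetilde Y_k=\ep[X_k|\varepsilon_t,t\in J(k)]$, and let $Y_k$ be $(-m)\vee(\widetilde Y_k\wedge m)$ minus its mean.

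\begin{lemma}\label{approx}
(i) $|A|\le\Theta n^{1/8}$ and $\sum_{k\le n}\|R_k\|^2\le\Theta n^{7/8}$.

(ii) $\|\delta_tL_k\|_{[p]}$ and $\|P_tL_k\|_{[p]}$ are at most $\theta_{k-t}(p)$, and $\|\delta_tY_k\|\le\theta_{k-t}$. For $V=X,L,Y$ and every $t$,
\begin{equation}\label{one}
\big\|\,|\delta_t\wh V|_\infty\big\|\le Cn^{-1/2}.
\end{equation}

(iii) $\Delta_n(R)\to0$ and $\Delta_n(X-Y)\to0$.
\end{lemma}

\begin{proof}
(i) The first bound is clear. By (\ref{ES}), $\|R_k\|^2\le\sum_{i\notin A}\theta_i^2\le\Theta n^{-1/8}$.

(ii) Each of $\delta_tL_k$, $P_tL_k$ and $\delta_t\widetilde Y_k$ is zero or is obtained from $\delta_tX_k$ by taking conditional expectations. Clipping is $1$-Lipschitz. Finally, $|\delta_t\wh V|_\infty\le Cn^{-1/2}\sum_k|\delta_tV_k|$.

(iii) By (\ref{ES}) and dominated convergence,
\[
\frac1n\sum_{k\le n}\|X_k-\widetilde Y_k\|^2\le\sum_i\theta_i^2\,\frac{\#\{k\le n:k-i\notin J(k)\}}n\to0 .
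\]
By Jensen's inequality, $\ep(|\widetilde Y_k|-m)_+^2\le\ep(|X_0|-m)_+^2\to0$. Hence $s_n^2=n^{-1}\sum_k\|V_k\|^2\to0$ for $V=X-Y$, and by (i) the same is true for $V=R$. In both cases $\Delta_n(V)\le2\sum_i\min(\theta_i,s_n)\to0$.
\end{proof}

Write the covariance matrix of $\wh L\in\R^{2q}$ as $\frac12\mathrm{Id}+\mathcal E$. Let $\mathcal E_{jj'}$ be the $2\times2$ blocks of $\mathcal E$, with norms $|\mathcal E_{jj'}|$.

\begin{lemma}\label{cov}
We have
\[
\max_{j,j'}|\mathcal E_{jj'}|\to0,\qquad\sum_j|\mathcal E_{jj}|\le Cn^{15/16},\qquad
\sum_{j\ne j'}|\mathcal E_{jj'}|\le Cn\ell .
\]
\end{lemma}

\begin{proof}
It suffices to estimate $\ep\wh L_j\wh L_{j'}$, then $\ep\wh L_j\overline{\wh L_{j'}}$ for $j\ne j'$, and finally $\ep|\wh L_j|^2-1$. The sequence $L$ is stationary, and its autocovariances are bounded by $\bar r$. So the first two quantities have modulus at most
\[
\frac Cn\sum_{i}\bar r(i)\Big|\sum_{k:\,1\le k,\,k+i\le n}e^{\ii k\nu}\Big|,\qquad\nu=\omega_j\pm\omega_{j'} .
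\]
Here $e^{\ii\nu}$ is an $n$th root of unity different from $1$. The inner sum therefore has modulus at most $\min(|i|,n)$, and also at most $1/|\sin(\nu/2)|$. The first bound gives a uniform $o(1)$. The second gives a total of $O(\ell)$ on summing over $j'$ for fixed $j$, or over $j=j'$.

Since $\|\wh X_j\|=1$, we have $|\ep|\wh L_j|^2-1|\le\|\wh R_j\|(2+\|\wh R_j\|)$. By Lemmas \ref{maximal} and \ref{approx}, $\max_j\|\wh R_j\|\to0$. By (\ref{parseval}), $\sum_j\|\wh R_j\|\le C(n\cdot n^{7/8})^{1/2}=Cn^{15/16}$.
\end{proof}

The next lemma says that a frequency is very unlikely to remain large after resampling. For $y\in\C^q$ define the cutoff
\[
\chi_j(y)=\min\big\{1,\exp\big(500(|y_j|^2-0.99\,\ell)\big)\big\}.
\]

\begin{lemma}\label{two}
With the prime as in (\ref{noise}), $\max_j\ep\,\chi_j(\wh Y)\chi_j(\wh Y')\le n^{-1.9}$.
\end{lemma}

\begin{proof}
If $|y_j|^2\le0.98\,\ell$, then $\chi_j(y)\le n^{-5}$. Fix a finite set of unimodular numbers $\zeta$ such that $\max_\zeta\re(\zeta w)\ge0.999|w|$ for all $w\in\C$. If both $|\wh Y_j|^2$ and $|\wh Y_j'|^2$ exceed $0.98\,\ell$, then for some $\zeta_1,\zeta_2$ in this set
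\[
V:=\re(\zeta_1\wh Y_j)+\re(\zeta_2\wh Y_j')\ge\sqrt{3.9\,\ell}.
\]
Lemmas \ref{maximal} and \ref{approx} give $\max_j\|\wh Y_j-\wh L_j\|\to0$. By Lemma \ref{cov}, each of the two terms of $V$ has variance $\frac12+o(1)$. By (\ref{noise}), their correlation is at most $\rho$. Hence $\Var V\le1.01+o(1)$.

Moreover, $V$ is a sum of independent centered terms, one for each block, and these are bounded by $Cm^2n^{-1/2}\le Cn^{-1/4}$. Bernstein's inequality gives
\[
\pr\big(V\ge\sqrt{3.9\,\ell}\big)\le\exp\Big(-\frac{3.9\,\ell}{2.02+o(1)}\Big)\le n^{-1.92}.
\]
A union bound over $\zeta_1,\zeta_2$ completes the proof.
\end{proof}

\section{Proof of Theorem 2.1}

Let $\mathcal H$ be the class of $C^3$ functions $h:\R\to(0,\infty)$ that equal a multiple of $e^{500x}$ near $-\infty$ and are constant near $+\infty$. For $h\in\mathcal H$ we have $|h^{(a)}|\le Ch$ for $a\le3$, and
\begin{equation}\label{hb}
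h(x)\le Ce^{\kappa x}\qquad(x\in\R,\ 0\le\kappa\le500).
\end{equation}
Fix $h\in\mathcal H$, write $\tau_j=\tau_{n,j}$, and put
\[
\psi_j(z)=h(|z_j|^2-\tau_j),\qquad\Phi(z)=\exp\Big(-\sum_j\psi_j(z)\Big),\qquad
c(h)=\int_\R(1-e^{-h(x)})e^{-x}dx .
\]
Thus $\ep\Phi(\wh X)$ is the Laplace functional of $N_n$ at $h$. We shall show that it tends to $e^{-c(h)}$.

The derivatives of $\psi_j$ vanish unless $|z_j|^2\le2\ell$, so those of order $a\le3$ are bounded by $C\ell^{a/2}\psi_j$. Since $(1+x)^3e^{-x}$ is bounded for $x\ge0$, it follows that
\begin{equation}\label{der}
|D^a\Phi(z)[y^1,\dots,y^a]|\le C\ell^{a/2}\,|y^1|_\infty\cdots|y^a|_\infty,\qquad a\le3 .
\end{equation}
The $2\times2$ blocks of the Hessian satisfy
\begin{equation}\label{hess}
|D^2_{jj}\Phi|\le C\ell\,\psi_j,\qquad|D^2_{jj'}\Phi|\le C\ell\,\psi_j\psi_{j'}\quad(j\ne j').
\end{equation}

We first remove the remainder $R$. This step needs $\Theta<\infty$, but not (\ref{main}).

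\begin{lemma}\label{remainder}
$\ep\Phi(\wh X)-\ep\Phi(\wh L)\to0$.
\end{lemma}

\begin{proof}
{\it Localization.} Put $\widetilde\Phi(z,y)=\exp(-\sum_j\chi_j(y)\psi_j(z))$, and suppose that $|z-y|_\infty\le\sqrt\ell/400$. If $\chi_j(y)<1$, then
\[
|z_j|^2\le(\sqrt{0.99}+0.0025)^2\ell\le0.995\,\ell ,
\]
so $\psi_j(z)\le n^{-2}$ by (\ref{hb}) and (\ref{tau}). Hence $|\widetilde\Phi(z,y)-\Phi(z)|\le1/n$. By Lemmas \ref{maximal} and \ref{approx}, both $|\wh X-\wh Y|_\infty$ and $|\wh L-\wh Y|_\infty$ are $o_\pr(\sqrt\ell)$. It therefore suffices to prove that
\[
\ep\widetilde\Phi(\wh X,\wh Y)-\ep\widetilde\Phi(\wh L,\wh Y)=\int_0^1\sum_{k=1}^n\ep\,Q_kR_k\,ds\to0 .
\]
Here $Q_k=\langle w,e_k\rangle$, and $w\in\C^q$ is the gradient of $\widetilde\Phi$ in $z$, evaluated at $((1-s)\wh L+s\wh X,\wh Y)$.

We need two bounds on these variables. Since $\psi_j$ is bounded,
\begin{equation}\label{wb}
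|w_j|\le C\sqrt\ell\,\chi_j(\wh Y).
\end{equation}
Next, $\log\chi_j$ is $1000\sqrt\ell$-Lipschitz in $y_j$. Differentiation in $y_j$, like differentiation in $z_j$, thus costs a factor $C\sqrt\ell$. As in (\ref{der}), the function
\[
D_z\widetilde\Phi(z,y)[e_k]=-\widetilde\Phi(z,y)\sum_j\chi_j(y)D\psi_j(z)[e_k]
\]
is $C\ell n^{-1/2}$-Lipschitz in $z$ and in $y$ for the norm $|\cdot|_\infty$. By (\ref{one}),
\begin{equation}\label{Qb}
\|\delta_tQ_k\|\le C\ell/n\qquad\text{for all }t,k .
\end{equation}
Now expand $\ep Q_kR_k=\sum_S\ep Q_{k,S}R_{k,S}$, and cut the sum at the degree
\[
d=\frac{\ell}{100\log100},\qquad\text{for which}\quad\rho^{-d}=n^{0.01}.
\]

{\it High degrees.} A set with $|S|>d$ is counted more than $d$ times when we sum over its elements. By the Cauchy--Schwarz inequality, (\ref{hoef}) and (\ref{Qb}),
\begin{align*}
\sum_k\sum_{|S|>d}|\ep Q_{k,S}R_{k,S}|
&\le\frac1d\sum_k\sum_t\sum_{S\ni t}\|Q_{k,S}\|\,\|R_{k,S}\|\\
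&\le\frac1d\sum_k\sum_t\|\delta_tQ_k\|\,\|\delta_tR_k\|
\le\frac{C\ell}{d}\,\Delta_n(R).
\end{align*}
The last step uses $\sum_t\|\delta_tR_k\|=\Delta_n(R)$, which holds because $R$ is stationary. Since $\ell/d$ is constant, the bound tends to zero.

{\it Low degrees.} Write $V^{\le}=\sum_{|S|\le d}V_S$. Apply (\ref{noise}) to the real and imaginary parts of $w_j$. With (\ref{wb}) and Lemma \ref{two}, this gives
\[
\|w_j^{\le}\|^2\le\rho^{-d}\sum_S\rho^{|S|}\|w_{j,S}\|^2
=\rho^{-d}\,\ep\re\big(w_j\overline{w_j'}\big)\le C\ell\,n^{0.01-1.9}.
\]
Since $Q_k^{\le}=\langle w^{\le},e_k\rangle$, (\ref{parseval}) yields $\sum_k\|Q_k^{\le}\|^2\le C\ell\,n^{-0.89}$. By Lemma \ref{approx}(i),
\[
\Big|\sum_k\ep Q_k^{\le}R_k\Big|\le C\big(\ell\,n^{-0.89}\,n^{0.875}\big)^{1/2}\to0 .
\]
Both estimates are uniform in $s$, and the lemma follows.
\end{proof}

Let $Z^L$ be a centered Gaussian vector in $\R^{2q}$ with the covariance of $\wh L$, and let $Z$ be one with covariance $\frac12\mathrm{Id}$. We take them independent of each other and of all other variables. The next lemma is the only place where the full strength of (\ref{main}) is used.

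\begin{lemma}\label{stein}
$\ep\Phi(\wh L)-\ep\Phi(Z^L)\to0$.
\end{lemma}

\begin{proof}
For $0<s<1$ let $W=\sqrt s\,\wh L+\sqrt{1-s}\,Z^L$. Put $H_{kl}(z)=D^2\Phi(z)[e_k,e_l]$ and $U_{tkl}=(P_tL_k)(\delta_tL_l)$. Then
\[
\ep L_kL_l=\sum_t\ep(P_tL_k)(P_tL_l)=\sum_t\ep U_{tkl}.
\]
All sums over $t$ are finite, since $P_tL_k=0$ unless $t\in k-A$. Gaussian integration by parts gives
\[
2\frac{d}{ds}\ep\Phi(W)=s^{-1/2}\sum_{t,k}\ep\big\{D\Phi(W)[e_k]\,P_tL_k\big\}
-\sum_{t,k,l}\ep H_{kl}(W)\,\ep U_{tkl}.
\]
The vector $W^{(t)}$ does not involve $\varepsilon_t$, and integration over $\varepsilon_t$ annihilates $P_tL_k$. We may therefore subtract $D\Phi(W^{(t)})$ from $D\Phi(W)$ in the first sum. As $\delta_tW=\sqrt s\sum_l(\delta_tL_l)e_l$, the first term on the right equals
\[
\sum_{t,k,l}\int_0^1\ep\big\{H_{kl}(W-u\,\delta_tW)\,U_{tkl}\big\}\,du .
\]

Fix $t,k,l$. The variable $U_{tkl}$ depends only on $\varepsilon_t^*$ and on the innovations indexed by $T=(k-A)\cup(l-A)$. Let $W^\circ$ be obtained from $W$ by replacing those innovations with fresh independent copies. Then $W^\circ$ has the law of $W$ and is independent of $U_{tkl}$. Consequently
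\begin{equation}\label{st}
2\frac{d}{ds}\ep\Phi(W)=\sum_{t,k,l}\int_0^1
\ep\big\{\big(H_{kl}(W-u\,\delta_tW)-H_{kl}(W^\circ)\big)U_{tkl}\big\}\,du .
\end{equation}
The two arguments of $H_{kl}$ are at distance at most $K=|\delta_tW|_\infty+|W-W^\circ|_\infty$. Replacing the innovations one at a time and using (\ref{one}), we find
\[
\|K\|\le C(1+|T|)n^{-1/2}\le Cn^{-3/8}.
\]
Hence $\pr(K>n^{-1/4})\le p_n:=Cn^{-1/4}$. By (\ref{der}), the difference of the two values of $H_{kl}$ is at most $C\ell n^{-1}\min(1,\sqrt\ell K)$. Split according to whether $K>n^{-1/4}$, and apply the Cauchy--Schwarz inequality and Lemma \ref{approx}(ii). The $(t,k,l)$ term in (\ref{st}) then has modulus at most
\[
\frac{C\ell}{n}\Big(\sqrt\ell\,n^{-1/4}\theta_{k-t}\theta_{l-t}+\theta_{k-t}(p_n)\theta_{l-t}(p_n)\Big).
\]
Summing over $l$, then $t$, then $k\le n$, we obtain
\[
\Big|\frac d{ds}\ep\Phi(W)\Big|\le C\ell^{3/2}n^{-1/4}\Theta^2+C\ell\,\Theta(p_n)^2 .
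\]
This tends to zero by (\ref{main}), uniformly in $s$.
\end{proof}

\begin{lemma}\label{berman}
$\ep\Phi(Z^L)\to e^{-c(h)}$.
\end{lemma}

\begin{proof}
Let $W=\sqrt s\,Z^L+\sqrt{1-s}\,Z$. By Lemma \ref{cov}, each pair $(W_j,W_{j'})$ with $j\ne j'$ is Gaussian with covariance $\frac12\mathrm{Id}+o(1)$. Therefore $\ep\exp(0.99(|W_j|^2+|W_{j'}|^2))\le C$. By (\ref{hb}) with $\kappa=0.99$ and (\ref{tau}),
\[
\ep\psi_j(W)\le n^{-0.98},\qquad\ep\psi_j(W)\psi_{j'}(W)\le n^{-1.96}.
\]
Gaussian integration by parts, (\ref{hess}) and Lemma \ref{cov} give
\[
\Big|\frac d{ds}\ep\Phi(W)\Big|\le C\sum_{j,j'}|\mathcal E_{jj'}|\,\ep|D^2_{jj'}\Phi(W)|
\le C\ell\big(n^{15/16-0.98}+\ell\,n^{1-1.96}\big)\to0 .
\]
Finally, the $|Z_j|^2$ are independent standard exponential variables. By (\ref{tau}),
\[
\ep\Phi(Z)=\prod_j\Big(1-e^{-\tau_j}\int_{-\tau_j}^\infty(1-e^{-h(x)})e^{-x}dx\Big)\to e^{-c(h)} .\qedhere
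\]
\end{proof}

The three lemmas show that $\ep e^{-N_n(h)}\to e^{-c(h)}$ for every $h\in\mathcal H$, where $N_n(h)=\int h\,dN_n$. Now let $h_0\ge0$ be continuous with compact support in $(-\infty,\infty]$, and fix $h_*\in\mathcal H$. For each $\eta>0$ there is $h_\eta\in\mathcal H$ with $h_0\le h_\eta\le h_0+\eta h_*$. Then
\[
0\le\ep e^{-N_n(h_0)}-\ep e^{-N_n(h_\eta)}\le1-\ep e^{-N_n(\eta h_*)}\to1-e^{-c(\eta h_*)} .
\]
As $\eta\downarrow0$, dominated convergence gives $c(\eta h_*)\to0$ and $c(h_\eta)\to c(h_0)$. Thus $\ep e^{-N_n(h_0)}\to e^{-c(h_0)}$. Convergence of the Laplace functionals at all such $h_0$ is equivalent to the asserted Poisson convergence \cite[Proposition 3.19]{resnick}. Taking $\tau_{n,j}=\log q$ and the event $\{N_n((x,\infty])=0\}$ gives (\ref{gumbel}). \qed

\section{Proof of Theorem 2.2}

We start from
\begin{equation}\label{bias}
2\pi f(\omega_j)-v_{n,j}=\sum_kr(k)\min(1,|k|/n)\,e^{\ii k\omega_j}.
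\end{equation}
It shows that $\kappa_{n,j}\to1$ uniformly in $j$. Hence $b_n/\log n\to1$, and $\tau_{n,j}=b_n\kappa_{n,j}$ satisfies (\ref{tau}). Since
\[
\frac{I_n(\omega_j)}{2\pi f(\omega_j)}-b_n=\frac1{\kappa_{n,j}}\Big(\frac{I_n(\omega_j)}{v_{n,j}}-\tau_{n,j}\Big),
\]
the first assertion follows from Theorem \ref{T1}.

Consequently (\ref{classical}) is equivalent to $b_n-\log q\to0$. The function $b\mapsto\log\sum_je^{-b\kappa_{n,j}}$ vanishes at $b_n$, and its derivative is $-1+o(1)$ uniformly in $b$. Thus
\[
b_n-\log q=(1+o(1))\log\sum_jq^{-\kappa_{n,j}},
\]
which gives the criterion (\ref{crit}).

Under (i), splitting (\ref{bias}) at $|k|=\sqrt n$ yields $\max_j|\kappa_{n,j}-1|=o(1/\ell)$, and (\ref{crit}) follows.

Under (ii), group the terms of (\ref{bias}) by the residue of $k$ modulo $n$. This writes it as $\sum_{a=0}^{n-1}c_ae^{\ii a\omega_j}$. A residue class has at most two members with $|k|<n$, so by monotonicity
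\[
|c_a|\le\frac2n\sup_kk\varrho(k)+2\sum_{l\ge1}\varrho(ln)\le\frac Cn .
\]
Parseval's identity gives $\sum_j(\kappa_{n,j}-1)^2\le Cn\sum_ac_a^2\le C$. So $|\kappa_{n,j}-1|\le n^{-1/4}$ for all but $C\sqrt n$ indices. The exceptional indices contribute at most $C\sqrt n\,q^{-1+o(1)}\to0$ to the sum in (\ref{crit}). The others contribute $1+o(1)$. \qed

\section{Proof of Theorem 2.3}

Sufficiency follows from Theorem \ref{T1} and Remark \ref{cases}(b). For necessity, note that $v_j=1$. We use $\Phi$ with $h\in\mathcal H$ and $\tau_j=u^2$, where $u=\sqrt{\log q}$. Put
\[
B_k=X_k1\{|X_k|>n^{1/3}\},\qquad\lambda=\frac{2u}{\sqrt n},\qquad
\mathcal I(y)=\frac1{2\pi}\int_0^{2\pi}e^{y\cos x}dx .
\]
Then $\pr(B_0\ne0)\le n^{-2/3}$, $\ep|B_0|\le n^{-1/3}$ and $\ep B_0^2\to0$. Let $\mu$ and $\sigma^2$ be the mean and variance of $X_0$ given $|X_0|\le n^{1/3}$. Thus
\[
\mu=O(n^{-1/3}),\qquad\sigma^2=1-\ep B_0^2+O(n^{-2/3}).
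\]

\begin{lemma}\label{lind}
$\ep\Phi(\wh X)-\ep\Phi(\sigma Z+\wh B)\to0$.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be i.i.d.\ standard normal variables independent of $X$. Following Lindeberg, replace $X_k$ by $X_k^\circ=B_k+\mu+\sigma\gamma_k$, one index at a time. By (\ref{der}), the $a$th derivative of $x\mapsto\Phi(z+xe_k)$ is $O((\ell/n)^{a/2})$.

Given $|X_k|\le n^{1/3}$, the two variables have the same mean and variance, and their third absolute moments are $O(n^{1/3})$. On the complementary event, $X_k^\circ-X_k=\mu+\sigma\gamma_k$. The total error is therefore at most
\[
Cn\big((\ell/n)^{3/2}n^{1/3}+n^{-2/3}(\ell/n)^{1/2}\big)\to0 .
\]
A constant array has transform zero, and $\wh\gamma$ has the law of $Z$.
\end{proof}

The effect of the large observations is measured by
\[
\Gamma_n=\sum_{k=1}^n\log\mathcal I(\lambda B_k)-u^2\ep B_0^2 .
\]

\begin{lemma}\label{lower}
$\ep\Phi(\sigma Z+\wh B)\ge\ep\exp\big(-c(h)e^{\Gamma_n}\big)-o(1)$.
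\end{lemma}

\begin{proof}
Put $\alpha_j=\ep[1-e^{-\psi_j(\sigma Z+\wh B)}\,|\,B]$. The $Z_j$ are independent, so the left side equals $\ep\prod_j(1-\alpha_j)$.

Lemma \ref{maximal}, applied to $B-\ep B$, shows that $|\wh B|_\infty\le\sqrt\ell/100$ with probability tending to one. For $b\in\C$ we have
\[
\ep e^{0.9|\sigma Z_j+b|^2}=(1-0.9\sigma^2)^{-1}\exp\big(0.9|b|^2/(1-0.9\sigma^2)\big).
\]
On that event, (\ref{hb}) therefore gives $\max_j\alpha_j\le n^{-0.8}$. Let $\mathcal J$ be the set of $j$ with $n/\gcd(j,n)\ge n^{1/3}$. It omits at most $n^{2/3}$ indices. Let $\mathcal G$ be generated by the order statistics of $B_1,\dots,B_n$. Discarding the indices outside $\mathcal J$ and applying Jensen's inequality given $\mathcal G$, we get
\begin{equation}\label{jensen}
\ep\prod_j(1-\alpha_j)\ge\ep\exp\Big(-(1+o(1))\sum_{j\in\mathcal J}\ep[\alpha_j|\mathcal G]\Big)-o(1).
\end{equation}

Given $\mathcal G$, the nonzero values $x_1,\dots,x_\nu$ among the $B_k$ occupy distinct positions chosen uniformly at random. By Markov's inequality, the $\mathcal G$-measurable event
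\[
\Big\{\nu\le n^{0.4},\ \lambda\sum_a|x_a|\le n^{1/4}\Big\}
\]
has probability tending to one. We work on this event, where the $o(1)$ terms below are deterministic and uniform. For $j\in\mathcal J$, the angles $k\omega_j$ are uniformly distributed on a regular grid of at least $n^{1/3}$ points. Comparing a Riemann sum with its integral,
\[
\frac1n\sum_{k=1}^ne^{y\cos(k\omega_j-x)}\le\mathcal I(y)\,e^{2\pi|y|n^{-1/3}}\qquad(x,y\in\R).
\]
Allowing the positions to coincide costs a factor $n^\nu/(n(n-1)\cdots(n-\nu+1))=1+o(1)$. Hence, for $|\zeta|=1$ and $j\in\mathcal J$,
\begin{equation}\label{mgf}
\ep\big[e^{2u\re(\bar\zeta\wh B_j)}\,\big|\,\mathcal G\big]\le(1+o(1))\prod_{k=1}^n\mathcal I(\lambda B_k).
\end{equation}

For $w=|w|\zeta$ and $b\in\C$, expanding $|w-b-\sigma^2u\zeta|^2\ge0$ gives
\[
-|w-b|^2/\sigma^2\le\sigma^2u^2-2u|w|+2u\re(\bar\zeta b).
\]
Recall that $\sigma^2u^2=u^2-u^2\ep B_0^2+o(1)$. By (\ref{mgf}), the conditional density of $\sigma Z_j+\wh B_j$ given $\mathcal G$ satisfies
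\[
\frac1{\pi\sigma^2}\ep\big[e^{-|w-\wh B_j|^2/\sigma^2}\big|\mathcal G\big]
\le\frac{1+o(1)}{\pi q}\,e^{\Gamma_n}e^{-2u(|w|-u)} .
\]
In polar coordinates, with $|w|^2=u^2+y$, this yields
\[
\ep[\alpha_j|\mathcal G]\le\frac{1+o(1)}{q}\,e^{\Gamma_n}
\int_{-u^2}^\infty(1-e^{-h(y)})\,e^{-2u(\sqrt{u^2+y}-u)}dy .
\]
The quantity $2u(\sqrt{u^2+y}-u)$ tends to $y$. It is at least $2y$ for $y<0$, and at least $2(\sqrt{1+y}-1)$ for $y\ge0$. By dominated convergence, the integral tends to $c(h)$. Insert this bound in (\ref{jensen}), and note that $e^{-(1+\eta)x}-e^{-x}\to0$ as $\eta\to0$, uniformly in $x\ge0$.
\end{proof}

Assume now that $\max_jI_n(\omega_j)-\log q\Rightarrow G$. For $x\in\R$ and $M>0$, choose $h\in\mathcal H$ with $h\ge M$ on $[x,\infty)$ and $c(h)\le e^{-x}+1/M$. Then
\[
\Phi(\wh X)\le1\{\max_jI_n(\omega_j)-\log q\le x\}+e^{-M},
\]
and Lemmas \ref{lind} and \ref{lower} imply
\begin{equation}\label{dom}
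\limsup_{n\to\infty}\ep\exp\big(-(e^{-x}+1/M)e^{\Gamma_n}\big)\le\Lambda(x)+e^{-M}.
\end{equation}

Let $\phi(y)=y^2/4-\log\mathcal I(y)$. From $\mathcal I(y)=\sum_{a\ge0}(y^2/4)^a/(a!)^2$ and $\mathcal I(y)\le e^{|y|}$ we see that $\phi(y)>0$ for $y\ne0$, that $\phi(y)\sim y^4/64$ at zero, and that $\phi(y)\sim y^2/4$ at infinity. Therefore
\[
(\log\mathcal I(y))^2\le\min(y^2,y^4)\le C\phi(y).
\]
With $D_n=n\,\ep\phi(\lambda B_0)\ge0$, it follows that
\[
\ep\Gamma_n=-D_n,\qquad\Var\Gamma_n\le CD_n .
\]

We claim that $D_n\to0$. If $D_n\to\infty$ along a subsequence, then $\Gamma_n\to-\infty$ in probability along it. This contradicts (\ref{dom}) for large $M$. Suppose instead that $D_n\to D\in(0,\infty)$ along a subsequence. Then $\Gamma_n$ is bounded in $L^2$ along it, so a further subsequence converges in distribution to some $\Gamma$ with $\ep\Gamma=-D$. Take $G$ independent of $\Gamma$. Letting $M\to\infty$ in (\ref{dom}), we obtain
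\[
\pr(G+\Gamma\le x)=\ep\exp(-e^{\Gamma-x})\le\pr(G\le x)\qquad\text{for all }x .
\]
This forces $\ep\Gamma\ge0$, a contradiction. The claim is proved.

Finally, $|X_0|>\sqrt n$ implies $B_0=X_0$ and $\lambda|B_0|\ge1$. Hence
\[
\log q\cdot\ep X_0^2\,1\{|X_0|>\sqrt n\}\le CD_n\to0 ,
\]
and (\ref{tail}) follows by monotonicity. \qed

\begin{remark}\label{linear}
Let $X_k=\sum_ia_i\varepsilon_{k-i}$, with $\ep\varepsilon_0=0$, $\ep\varepsilon_0^2=1$, $f>0$ and $\sum_{|i|\ge n}|a_i|=o(1/\log n)$. Then (\ref{classical}) is again equivalent to (\ref{tail}). Put $a(\omega)=\sum_la_le^{\ii l\omega}$, so that $|a|^2=2\pi f$. As in Walker \cite{walker},
\[
\sum_{k=1}^nX_ke^{\ii k\omega_j}-a(\omega_j)\sum_{k=1}^n\varepsilon_ke^{\ii k\omega_j}
=\sum_la_le^{\ii l\omega_j}\Big(\sum_{k=1-l}^{n-l}-\sum_{k=1}^n\Big)\varepsilon_ke^{\ii k\omega_j}.
\]
After cancellation, the bracket contains $2\min(|l|,n)$ terms. By (\ref{nem}), the expected maximum over $j$ of the modulus of the right side is at most
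\[
C\sqrt\ell\sum_l|a_l|\min(|l|,n)^{1/2}=o(\sqrt{n/\ell}).
\]
Both sums on the left are $O_\pr(\sqrt{n\ell})$ uniformly in $j$, by Lemma \ref{maximal}. So the maximum in (\ref{classical}) differs by $o_\pr(1)$ from the maximal ordinate of $(\varepsilon_k)$, and Theorem \ref{T3} applies.
\end{remark}

\end{document}
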